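\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Lten}{\otimes^{\mathbf L}_\Lambda}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\tOm}{\widetilde{\Omega}}

\begin{document}
\title[Quasihereditary $2$-Auslander algebras]
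{Quasihereditary $2$-Auslander algebras and chains in the Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an element of the Coxeter group of an acyclic quiver. Iyama and
Reiten showed that the standard cluster tilting objects in $\Sub\Lambda_w$
have quasihereditary endomorphism algebras. We determine all cluster tilting
objects with this property. Taken together with a maximal heredity chain, they
correspond bijectively to the maximal chains in the Bruhat interval $[1,w]$.
Among them the standard objects are characterized by the duality with the
category of good modules. We also prove that $\underline{\Sub}\,\Lambda_v$ is
a subfactor of $\underline{\Sub}\,\Lambda_w$ whenever $v\le w$ in the Bruhat
order, and that all cluster tilting objects with quasihereditary endomorphism
algebra lie in one component of the cluster tilting graph.
\end{abstract}
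\maketitle

\section*{Introduction}

Let $\Lambda$ be the completed preprojective algebra of a finite acyclic quiver
over an algebraically closed field $k$. Each element $w$ of the associated
Coxeter group determines a finite dimensional factor algebra $\Lambda_w$, and
$\C_w=\Sub\Lambda_w$ is a stably $2$-Calabi-Yau Frobenius category
\cite{BIRS}. The endomorphism algebras of its cluster tilting objects are
$2$-Auslander algebras \cite{I}. Their global dimension is at most three, which
is one more than the bound that forces an algebra to be quasihereditary
\cite{DR}.

A reduced expression of $w$ gives a \emph{standard} cluster tilting object $M$.
Iyama and Reiten \cite{IR} proved that $\End(M)$ is strongly quasihereditary,
that its category $\mathcal F(\Delta)$ of good modules is dual to $\C_w$, and
that its Ringel dual comes from $\tOm M=\Lambda_w\oplus\Omega M$ (see also
\cite{GLS}). They also connected $M$ with $\tOm M$ by mutations, using that
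$\underline{\C}_v$ is a subfactor of $\underline{\C}_w$ when $w=uv$ is reduced.
However, $\C_w$ usually has infinitely many cluster tilting objects, and it is
not known whether they can all be reached from $M$ by mutations.

In this paper we decide for an arbitrary cluster tilting object $T$ in $\C_w$
whether $\End(T)$ is quasihereditary. Our main result, Theorem \ref{main}, is
that \emph{the basic cluster tilting objects, equipped with an ordering of the
summands which makes the endomorphism algebra quasihereditary, are in bijection
with the maximal chains in the Bruhat interval $[1,w]$.} There is no
restriction on the quiver or on $w$, and $T$ is not assumed to be reachable by
mutations. It is even enough to assume that $T$ is a rigid generator. The
standard objects come from the maximal chains in the left weak order, and we
show that the theorems of \cite{IR} on $\mathcal F(\Delta)$ and on the
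characteristic tilting module hold for these chains and for no others. The
nonstandard objects can be by far the majority: we give elements of length
$2n+1$ having one standard object and at least $2^n$ objects with
quasihereditary endomorphism algebra.

The proof rests on a reduction functor $\C_w\to\C_v$ attached to a covering
relation $v\lessdot w$. It extends the subfactor theorem to all pairs $v\le w$.
We use it to prove that every $T$ with quasihereditary endomorphism algebra
lies, together with all $\tOm^iT$, in the component of the cluster tilting
graph which contains the standard objects. We do not settle whether the whole
graph is connected, as it is for cluster categories of hereditary categories
\cite{BMRRT,FG}. We do show that connectedness for $w$ implies connectedness
for every $v\le w$.

Section \ref{s1} collects the results that we quote. The classification and the
characterization of the standard objects are in Section \ref{s2}. Subfactor
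categories are treated in Section \ref{s3}, and the cluster tilting graph in
Section \ref{s4}.

Several ideas come from earlier work. Our functor generalizes the one in the
proof of \cite[Theorem 2.1]{IR}, which removes the first letter of a word. In
Dynkin type, Enomoto \cite{E} found that the simple objects of $\C_w$
correspond to the elements covered by $w$, and these are the modules at which
we reduce. The comparison of extension groups in Proposition \ref{reduction}
is a variant of an argument of Mukai \cite{M}. On the side of cluster algebras,
it is known that removing the letters of a positive braid one at a time
produces seeds; see \cite{GSW}. Finally, the retraction in Section \ref{s4} is
an instance of the compatibility of Bongartz completion with mutation
\cite{C,CWZ}.

\section{Background}\label{s1}

We work with left modules, and $fg$ denotes $g$ followed by $f$. Unadorned
$\Hom$ and $\Ext$ are taken over $\Lambda$, and $D=\Hom_k(-,k)$. For a module
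$X$ we write $|X|$ for the number of isomorphism classes of its indecomposable
summands, and $[X]$ for the ideal of maps which factor through $\add X$.

\subsection{Preprojective algebras and Coxeter groups}
Let $Q$ be a finite connected acyclic quiver, with completed preprojective
algebra $\Lambda$ and Coxeter group $W$. For a vertex $i$ let $e_i$ be the
idempotent, $s_i$ the generator of $W$, and $I_i=\Lambda(1-e_i)\Lambda$. For a
reduced expression $w=s_{i_1}\cdots s_{i_\ell}$, the ideal
$I_w=I_{i_1}\cdots I_{i_\ell}$ depends only on $w$. The algebra
$\Lambda_w=\Lambda/I_w$ is finite dimensional, and $\C_w$ is the category of
submodules of the modules $\Lambda_w^m$. Enlarging $Q$ by new vertices changes
neither $\C_w$ nor the Bruhat interval $[1,w]$, so we assume that $Q$ is not
Dynkin.

We write $v\lessdot w$ if $v<w$ in the Bruhat order and $\ell(v)=\ell(w)-1$.
This means that $w=asb$ and $v=ab$, where $s$ is a generator and
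$\ell(w)-1=\ell(a)+\ell(b)=\ell(v)$. All steps of a maximal chain in a Bruhat
interval are of this form \cite[Section 2.2]{BB}. We call $a$ a \emph{prefix}
of $w$ if $\ell(w)=\ell(a)+\ell(a^{-1}w)$. The following facts are in
\cite[Sections III.1 and III.2]{BIRS}.

\begin{itemize}
\item[(P1)] The algebra $\Lambda$ has global dimension two, and the modules of
finite length are perfect. For $X$ of finite length and $Y$ perfect there are
functorial isomorphisms $\Ext^i(X,Y)\simeq D\Ext^{2-i}(Y,X)$.
\item[(P2)] The ideal $I_w$ determines $w$. It is a tilting module of
projective dimension at most one, and $I_w\Lten-$ is an autoequivalence of the
derived category. If $\ell(ab)=\ell(a)+\ell(b)$, multiplication gives
$I_a\Lten I_b\simeq I_{ab}$. If $\ell(as_i)<\ell(a)$, then $I_aI_i=I_a$.
\item[(P3)] The category $\C_w$ is closed under extensions of
$\Lambda$-modules. It is Frobenius with projective objects $\add\Lambda_w$, and
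$\underline{\C}_w$ is $2$-Calabi-Yau. If $a$ is a prefix of $w$, then
$\C_a\subset\C_w$.
\end{itemize}

Identify the Grothendieck group of finite length modules with the root lattice.
The projective resolution of $\Lambda/I_i$ shows that $I_i\Lten-$ acts on it as
the reflection $s_i$. Hence $I_w\Lten-$ acts as $w$ (see \cite{AIRT}). This
action of $W$ is faithful \cite[Section 4.2]{BB}. We also need the following
known description of $\C_w$.

\begin{lemma}\label{member}
A module $X$ of finite length is in $\C_w$ if and only if $\Hom(I_w,X)=0$.
Moreover $\Hom(X,\Lambda_w)\simeq\Ext^1(X,I_w)$ for every $X$ of finite length.
\end{lemma}

\begin{proof}
The last assertion holds since $\Ext^i(X,\Lambda)=0$ for $i=0,1$ by (P1). We
have
\[\Hom(I_w,\Lambda_w)\simeq D\Ext^2(\Lambda_w,I_w)\simeq D\Ext^1(I_w,I_w)=0,\]
so $\Hom(I_w,\C_w)=0$. Conversely let $X\ne0$ and $\Hom(I_w,X)=0$. Then
$\Ext^1(I_w,X)\neq0$, since $I_w$ is tilting. Hence there is a nonzero map
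$X\to\Lambda_w$. Its kernel is in $\C_w$ by induction on the length, and so
$X\in\C_w$ by (P3).
\end{proof}

\subsection{Cluster tilting objects}
An object $T\in\C_w$ is \emph{rigid} if $\Ext^1(T,T)=0$. Put
$T^\perp=\{X\in\C_w\mid\Ext^1(T,X)=0\}$; by (P1) one may also use the condition
$\Ext^1(X,T)=0$. The object $T$ is \emph{cluster tilting} if $T^\perp=\add T$,
and then $\Lambda_w\in\add T$. We use the following facts from
\cite{BIRS,DK,IY}.

\begin{itemize}
\item[(C1)] Every rigid object $T$ is a summand of a cluster tilting object. It
satisfies $|T|\le\ell(w)$, with equality if and only if it is cluster tilting.
\item[(C2)] If $T$ is cluster tilting and $X\in\C_w$, there is an exact
sequence $0\to X\to T^0\to T^1\to0$ with $T^0,T^1\in\add T$.
\item[(C3)] If $V$ is rigid, then $V^\perp$ is a Frobenius category with
projective objects $\add(V\oplus\Lambda_w)$. Its stable category is called the
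\emph{subfactor} of $\underline{\C}_w$ defined by $V$.
\item[(C4)] Let $T$ be cluster tilting. If $T''\to T'\to X\to T''[1]$ is a
triangle in $\underline{\C}_w$ with $T',T''\in\add T$, the \emph{index} of $X$
is the class of $T'$ minus the class of $T''$ in the split Grothendieck group
of $\add T\subset\underline{\C}_w$. The nonisomorphic indecomposable summands
of a rigid object of $\underline{\C}_w$ have linearly independent indices.
\end{itemize}

The \emph{cluster tilting graph} $\Gr_w$ has the isomorphism classes of basic
cluster tilting objects as vertices. Two of them are adjacent if they differ in
exactly one indecomposable summand. Since the syzygy functor is an
autoequivalence of $\underline{\C}_w$, the rule
$T\mapsto\tOm_wT=\Lambda_w\oplus\Omega_{\Lambda_w}T$ is an automorphism of
$\Gr_w$.

Let $\mathbf w=s_{i_1}\cdots s_{i_\ell}$ be a reduced expression of $w$. Put
\[u_j=s_{i_1}\cdots s_{i_j},\qquad M_j=\Lambda_{u_j}e_{i_j},\qquad
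M_{\mathbf w}=M_1\oplus\cdots\oplus M_\ell.\]
Then $M_{\mathbf w}$ is a basic cluster tilting object, called \emph{standard}.
All standard objects lie in one component of $\Gr_w$, the \emph{standard
component} \cite{BIRS}.

\subsection{Quasihereditary algebras}
Let $T=T_1\oplus\cdots\oplus T_m$ be a basic module with indecomposable
summands $T_j$, and let $\Gamma=\End(T)$. Let $J_j$ be the ideal
$[T_1\oplus\cdots\oplus T_j]$ of $\Gamma$. We call $(T_1,\ldots,T_m)$ a
\emph{heredity ordering} if $J_j/J_{j-1}$ is a heredity ideal of
$\Gamma/J_{j-1}$ for every $j$. These orderings correspond to the maximal
heredity chains of $\Gamma$, and $\Gamma$ is quasihereditary if and only if one
exists. For a primitive idempotent $e$, the ideal $\Gamma e\Gamma$ is a
heredity ideal if and only if $e\Gamma e=k$ and the multiplication
$\Gamma e\otimes_ke\Gamma\to\Gamma$ is injective \cite{DR}.

Given a heredity ordering, let $g_j:T_j\to T_j'$ be a minimal left
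$\add(T_1\oplus\cdots\oplus T_{j-1})$-approximation. The standard
$\Gamma$-module $\Delta_j$ has the minimal projective presentation
\begin{equation}\label{pres}
\Hom(T_j',T)\xrightarrow{\Hom(g_j,T)}\Hom(T_j,T)\to\Delta_j\to0.
\end{equation}
The algebra is \emph{left strongly quasihereditary} for this ordering if all
$\Delta_j$ have projective dimension at most one \cite{R2}. Every module in the
category $\mathcal F(\Delta)$ of modules filtered by the $\Delta_j$ has a finite
coresolution in $\add U$, where $U$ is the characteristic tilting module
\cite{R1}.

\begin{theorem}[{\cite[Theorems 2.4, 2.7, 2.8 and 4.1]{IR}}]\label{IRthm}
Let $M=M_{\mathbf w}$.
\begin{enumerate}
\item The ordering $(M_1,\ldots,M_\ell)$ makes $\End(M)$ left strongly
quasihereditary. The functor $\Hom(-,M)$ is a duality
$\C_w\to\mathcal F(\Delta)$, and $\Hom(\tOm_wM,M)$ is the characteristic
tilting module.
\item The object $\tOm_wM$ lies in the standard component.
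\end{enumerate}
\end{theorem}

\section{Classification of the quasihereditary $2$-Auslander algebras}\label{s2}

In this section we attach a module $R$ to each covering relation $v\lessdot w$,
and show that these modules are exactly the possible first terms of a heredity
ordering. We then identify $R^\perp/[R]$ with $\C_v$, so that the
classification follows by induction. At the end we single out the standard
objects.

We start by examining the removal of an arbitrary letter from a reduced word.

\begin{lemma}\label{letter}
Let $w=asb$, where $s$ is a generator and $\ell(w)=\ell(a)+1+\ell(b)$. Put
$L=I_a/I_{as}$ and $N=I_a\Lten I_b$.
\begin{enumerate}
\item We have $L\in\C_w$, $\End(L)=k$ and $\Ext^1(L,L)=0$.
\item The complex $N$ is concentrated in degree zero, and there is an exact
sequence $0\to I_w\to N\to L^d\to0$ with $d\ge1$. The multiplication
$\mu:N\to\Lambda$ restricts to the inclusion on $I_w$.
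\item We have $\Hom(L,N)=0=\Ext^1(L,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Let $S$ be the simple bimodule $\Lambda/I_s$. Applying $I_a\Lten-$
to $0\to I_s\to\Lambda\to S\to0$ gives $L\simeq I_a\Lten S$ by (P2). Thus
$\Ext^i(L,L)\simeq\Ext^i(S,S)$. Also $L\subset\Lambda_{as}\in\C_w$.

\textbf{(b)} In the same way $S\Lten I_b\simeq I_b/I_{sb}$. This module is
nonzero and annihilated by $I_s$ on the left, so it is isomorphic to $S^d$ with
$d\ge1$. Now apply $I_a\Lten-$ to $0\to I_{sb}\to I_b\to S^d\to0$.

\textbf{(c)} By (P1) we have $\RHom(S,\Lambda)\simeq S[-2]$ as complexes of
right modules. Therefore
\[\RHom(L,N)\simeq\RHom(S,I_b)\simeq(S\Lten I_b)[-2],\]
and this is concentrated in degree two.
\end{proof}

For a module $R$ with $\End(R)=k$, we denote the evaluation map by
$\varepsilon_X:\Hom(R,X)\otimes_kR\to X$, its image by $\tr X$, and its
cokernel by $FX$. If $\varepsilon_{\Lambda_w}$ is injective, then so is
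$\varepsilon_X$ for every $X\in\C_w$, because it is a restriction of some
$\varepsilon_{\Lambda_w^m}$.

\begin{proposition}\label{covers}
\begin{enumerate}
\item Let $v\lessdot w$. Then $I_w\subset I_v$, and $I_v/I_w$ is a nonzero
direct sum of copies of a single indecomposable module $R=R(v,w)$. This module
is a rigid object of $\C_w$ with $\End(R)=k$ and $\Hom(R,\C_v)=0$. For every
$X\in\C_w$ the map $\varepsilon_X$ is injective and $FX\in\C_v$. Moreover
$\tr\Lambda_w=I_v/I_w$.
\item Let $R\in\C_w$ satisfy $\End(R)=k$, and assume that
$\varepsilon_{\Lambda_w}$ is injective. Then $R\simeq R(v,w)$ for a unique
$v\lessdot w$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)} Write $w=asb$ and $v=ab$ with $\ell(v)=\ell(a)+\ell(b)$. In Lemma
\ref{letter} we then have $N\simeq I_v$, so $I_v/I_w\simeq R^d$ for
\begin{equation}\label{layer}
R=I_a/I_{as}.
\end{equation}
By Lemmas \ref{member} and \ref{letter}(c) we get
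$\Hom(R,\Lambda_v)\simeq\Ext^1(R,I_v)=0$. Hence $\Hom(R,\C_v)=0$, and every map
$R\to\Lambda_w$ has image in $I_v/I_w\simeq R^d$. So $\varepsilon_{\Lambda_w}$
is injective with image $I_v/I_w$.

Let $X\in\C_w$. Since $\Ext^1(I_v,R)\simeq D\Ext^1(R,I_v)=0$, any map
$I_v\to FX$ lifts to a map $I_v\to X$. The lift vanishes on $I_w$ by Lemma
\ref{member}. Thus it factors through $R^d$, and its image is in $\tr X$. This
shows that $\Hom(I_v,FX)=0$, that is, $FX\in\C_v$.

\textbf{(b)} By assumption, every nonzero map from $R$ to an object of $\C_w$
is injective. Fix a reduced expression of $w$, with prefixes $u_j$, and let $j$
be minimal such that $R\in\C_{u_j}$. Then $j\ge1$. Write $a=u_{j-1}$, $as=u_j$
and $w=asb$, and use the notation of Lemma \ref{letter}. Part (a) for
$a\lessdot as$ gives an exact sequence
\[0\to L^m\to R\to Z\to0\]
with $Z\in\C_a\subset\C_w$. Here $m>0$, since $R\notin\C_a$. So $R\to Z$ is not
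injective, and hence it is zero. It follows that $R\simeq L$.

We next show that $\ell(ab)=\ell(a)+\ell(b)$. The map $\mu:N\to\Lambda$ induces
a map $\varphi:R^d\simeq N/I_w\to\Lambda_w$ with $\Ker\varphi\simeq\Ker\mu$. We
can write $\varphi=\varepsilon_{\Lambda_w}(h\otimes1)$ for a linear map
$h:k^d\to\Hom(R,\Lambda_w)$. Thus $\Ker\mu\simeq(\Ker h)\otimes_kR$. As
$\Hom(R,N)=0$, the map $\mu$ is injective. So we have an isomorphism of
bimodules $I_a\Lten I_b\simeq I_aI_b$.

Multiply $I_a$ on the right by the ideals $I_i$ along a reduced expression of
$b$. By (P2), each factor either raises the length by one or has no effect.
Hence $I_aI_b=I_{ab'}$, where $b'$ is the product of the $r$ letters of the
first kind and $\ell(ab')=\ell(a)+r$. Comparing the actions on the root lattice
gives $ab=ab'$. Thus $b=b'$, which forces $r=\ell(b)$. So $v=ab\lessdot w$, and
$R\simeq R(v,w)$ by \eqref{layer}. Finally $R$ determines
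$I_v/I_w=\tr\Lambda_w$, and hence $v$.
\end{proof}

Let $w=asb$ and $v=ab\lessdot w$ be as above, and let $b'$ be a prefix of $b$.
Then $ab'\lessdot asb'$, and $R(ab',asb')=R(v,w)$ by \eqref{layer}. So the
functor $F$ defined by $R(v,w)$ satisfies
\begin{equation}\label{Fproj}
F(\Lambda_{asb'}e_i)=\Lambda_{ab'}e_i\quad\text{for every vertex }i.
\end{equation}

The link with heredity ideals is the following.

\begin{lemma}\label{heredity}
Let $T\in\C_w$ with $\Lambda_w\in\add T$, and let $R$ be an indecomposable
summand of $T$. Then $[R]$ is a heredity ideal of $\End(T)$ if and only if
$R\simeq R(v,w)$ for some $v\lessdot w$.
\end{lemma}

\begin{proof}
Both conditions imply $\End(R)=k$. The multiplication
$\Hom(R,T)\otimes_k\Hom(T,R)\to\End(T)$ is the map $\Hom(T,\varepsilon_T)$.
Since $T$ is a generator for the $\Lambda_w$-modules, it is injective if and
only if $\varepsilon_T$ is injective. As $\Lambda_w\in\add T$ and $T\in\C_w$,
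this is equivalent to the injectivity of $\varepsilon_{\Lambda_w}$. Now apply
Proposition \ref{covers}.
\end{proof}

For a module $Z$ of finite length, let $GZ$ be the middle term of the
\emph{universal extension}
\begin{equation}\label{univ}
0\to R^m\to GZ\to Z\to0,
\end{equation}
for which the connecting map $\Hom(R^m,R)\to\Ext^1(Z,R)$ is bijective.

\begin{proposition}\label{reduction}
Let $v\lessdot w$ and $R=R(v,w)$.
\begin{enumerate}
\item The functor $F:R^\perp\to\C_v$ is exact and induces an equivalence
$R^\perp/[R]\simeq\C_v$. For $Z\in\C_v$, the module $GZ$ lies in $R^\perp$, has
no summand isomorphic to $R$, and satisfies $FGZ\simeq Z$.
\item For $X,Y\in R^\perp$ we have $\Ext^1(X,Y)\simeq\Ext^1(FX,FY)$.
\item If $X$ is any rigid object of $\C_w$, then $FX$ is rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)} The functor $\tr\simeq\Hom(R,-)\otimes_kR$ is exact on $R^\perp$,
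and hence so is $F$. Let $X,Y\in R^\perp$. Since $\Ext^1(X,\tr Y)=0$, every map
$X\to FY$ lifts to $Y$. Thus $F$ is full. A map $X\to Y$ is killed by $F$ if
and only if its image lies in $\tr Y$, which holds if and only if it factors
through $\add R$.

Let $Z\in\C_v$. As $R$ is rigid, \eqref{univ} gives $\Ext^1(GZ,R)=0$, and so
$\Ext^1(R,GZ)=0$. Hence any map $h:I_w\to GZ$ extends to $I_v$. Since
$\Hom(I_v,Z)=0$, the extension has image in $R^m$. But $\Hom(I_w,R)=0$, so
$h=0$. By Lemma \ref{member} we get $GZ\in\C_w$, and thus $GZ\in R^\perp$. From
$\Hom(R,Z)=0$ we obtain $\tr GZ=R^m$ and $FGZ\simeq Z$. Every map $GZ\to R$
vanishes on $\tr GZ$, because the connecting map is injective. So $R$ is not a
summand of $GZ$.

\textbf{(b)(c)} For arbitrary $X,Y\in\C_w$ consider the natural maps
\[\Ext^1(FX,FY)\xrightarrow{\ \alpha\ }\Ext^1(X,FY)
\xleftarrow{\ \beta\ }\Ext^1(X,Y).\]
The map $\alpha$ is injective, since $\Hom(\tr X,FY)=0$. The image of $\beta$
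is the kernel of the connecting map $\partial:\Ext^1(X,FY)\to\Ext^2(X,\tr Y)$.
Now $\partial\alpha$ factors through
$\Ext^2(FX,\tr Y)\simeq D\Hom(\tr Y,FX)=0$. So $\Img\alpha\subset\Img\beta$,
which proves (c).

Assume that $X,Y\in R^\perp$. Then $\beta$ is injective, since
$\Ext^1(X,\tr Y)=0$. The image of $\alpha$ is the kernel of the restriction to
$\Ext^1(\tr X,FY)$. The composite of $\beta$ with this restriction factors
through $\Ext^1(\tr X,Y)=0$. Hence $\Img\alpha=\Img\beta$, which proves (b).
\end{proof}

In particular, $F$ and $G$ are inverse bijections between the indecomposable
objects of $R^\perp$ other than $R$ and the indecomposable objects of $\C_v$,
taken up to isomorphism.

Let $\mathbf c=(w=v_0\gtrdot v_1\gtrdot\cdots\gtrdot v_\ell=1)$ be a maximal
chain in $[1,w]$. Put $R_j=R(v_j,v_{j-1})$, let $G_j$ be the universal
extension by $R_j$, and define
\[T_j(\mathbf c)=G_1G_2\cdots G_{j-1}R_j,\qquad
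T(\mathbf c)=T_1(\mathbf c)\oplus\cdots\oplus T_\ell(\mathbf c).\]
We are ready for the main result.

\begin{theorem}\label{main}
Let $w\in W$ have length $\ell$.
\begin{enumerate}
\item For every maximal chain $\mathbf c$ in $[1,w]$, the module $T(\mathbf c)$
is a basic cluster tilting object of $\C_w$, and
$(T_1(\mathbf c),\ldots,T_\ell(\mathbf c))$ is a heredity ordering.
\item Let $T$ be a basic rigid object of $\C_w$ with $\Lambda_w\in\add T$, and
let $(T_1,\ldots,T_m)$ be a heredity ordering of $T$. Then $m=\ell$, and there
is a unique maximal chain $\mathbf c$ such that $T_j\simeq T_j(\mathbf c)$ for
all $j$.
\item If $v_j=s_{i_{j+1}}\cdots s_{i_\ell}$ for a reduced expression
$s_{i_1}\cdots s_{i_\ell}$ of $w$, then $T_j(\mathbf c)\simeq M_j$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $\ell$, the case $\ell=0$ being trivial. First let
$v\lessdot w$, and let $T=T_1\oplus\cdots\oplus T_m$ be any basic rigid object
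of $\C_w$ with $T_1=R(v,w)$. By Proposition \ref{reduction}, the object
$FT=FT_2\oplus\cdots\oplus FT_m$ of $\C_v$ is basic and rigid, and
\begin{equation}\label{quotient}
\End(T)/J_1\simeq\End(FT).
\end{equation}
Since $F$ is full, this isomorphism takes $J_j/J_1$ to
$[FT_2\oplus\cdots\oplus FT_j]$.

\textbf{(a)} Let $\mathbf c'=(v_1\gtrdot\cdots\gtrdot v_\ell)$. By induction
and Proposition \ref{reduction}, the object
$T(\mathbf c)=R_1\oplus G_1T(\mathbf c')$ is basic and rigid with $\ell$
indecomposable summands. So it is cluster tilting by (C1), and it has
$\Lambda_w$ as a summand. Lemma \ref{heredity} shows that $J_1$ is a heredity
ideal. The remaining conditions follow from \eqref{quotient} by induction.

\textbf{(b)} We have $T\ne0$, since $\Lambda_w\ne0$. By Lemma \ref{heredity}
and Proposition \ref{covers}(b), there is a unique $v\lessdot w$ with
$T_1\simeq R(v,w)$. We have $\Lambda_v=F\Lambda_w\in\add FT$, and
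$(FT_2,\ldots,FT_m)$ is a heredity ordering by \eqref{quotient}. By induction
it comes from a unique maximal chain in $[1,v]$. Since $T_j\simeq GFT_j$ for
$j\ge2$, the assertion follows.

\textbf{(c)} We have $R_1=M_1$ by \eqref{layer}. By \eqref{Fproj}, the modules
$FM_2,\ldots,FM_\ell$ are the summands of the standard object for
$s_{i_2}\cdots s_{i_\ell}$, in their given order. Now use $M_j\simeq G_1FM_j$
for $j\ge2$ and induction.
\end{proof}

An element of length $j$ covers at most $j$ elements. So we obtain the
following.

\begin{corollary}\label{finite}
A basic cluster tilting object of $\C_w$ has quasihereditary endomorphism
algebra if and only if it is isomorphic to some $T(\mathbf c)$. Up to
isomorphism there are at most $\ell(w)!$ such objects.
\end{corollary}

Our next goal is a converse of Theorem \ref{IRthm}(a).

\begin{theorem}\label{standard}
Let $T=T(\mathbf c)$, with the heredity ordering given by $\mathbf c$. The
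following conditions are equivalent.
\begin{enumerate}
\item The chain $\mathbf c$ comes from a reduced expression as in Theorem
\ref{main}(c).
\item The functor $\Hom(-,T)$ is a duality $\C_w\to\mathcal F(\Delta)$.
\item The characteristic tilting module is $\Hom(\tOm_wT,T)$.
\item Each $\Delta_j$ is isomorphic to $\Hom(X,T)$ for some $X\in\C_w$.
\item Each approximation $g_j:T_j\to T_j'$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) implies (b) and (c) by Theorems \ref{IRthm}(a) and \ref{main}(c).
Clearly (b) implies (d). Note also that the sequence in (C2) yields a
projective resolution
\begin{equation}\label{res}
0\to\Hom(T^1,T)\to\Hom(T^0,T)\to\Hom(X,T)\to0.
\end{equation}
Applying $\Hom_{\End(T)}(-,\Hom(Y,T))$ to it shows that $\Hom(-,T)$ is fully
faithful on $\C_w$.

\textbf{(c)$\Rightarrow$(d)} There is an exact sequence
$0\to\Delta_j\to\Hom(X_0,T)\to\Hom(X_1,T)$ with $X_0,X_1\in\add\tOm_wT$. The
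last map is induced by a map $X_1\to X_0$. If $Y$ is its cokernel, then
$\Delta_j\simeq\Hom(Y,T)\simeq\Hom(X,T)$, where $X\in\C_w$ is the image of a
left $\add T$-approximation of $Y$.

\textbf{(d)$\Rightarrow$(e)} The minimal presentation \eqref{pres} is a direct
summand of \eqref{res}. So $g_j$ is a direct summand of the surjection
$T^0\to T^1$.

\textbf{(e)$\Rightarrow$(a)} We use induction on $\ell$, and may assume
$\ell>0$. We claim that every nonzero map $h:T_j\to T_1$ is surjective. This is
clear for $j=1$. For $j>1$ write $h=h'g_j$. The map $h'$ is nonzero on some
summand $T_i$ of $T_j'$ with $i<j$, so it is surjective by induction on $j$.
Hence $h$ is surjective.

Apply the claim to the $\Lambda_w$-projective cover of a simple submodule of
$T_1$. It follows that $T_1$ is simple, say at the vertex $i$. Write $w=asb$
and $v_1=ab$. The class of $T_1\simeq I_a\Lten(\Lambda/I_s)$ is a root whose
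reflection is $asa^{-1}$. Thus $asa^{-1}=s_i$ and $v_1=s_iw$.

The functor $F$ is full on $\add T$ and preserves surjections. So for $j\geq2$
the map $Fg_j$ is a surjective left
$\add(FT_2\oplus\cdots\oplus FT_{j-1})$-approximation. The minimal
approximation is a direct summand of it, and is therefore surjective. Hence
$(v_1\gtrdot\cdots\gtrdot v_\ell)$ satisfies (e), and the induction applies.
\end{proof}

\begin{corollary}
Let $\Pi$ be a preprojective algebra of Dynkin type, and let $T$ be a basic
cluster tilting $\Pi$-module. Then $\End_\Pi(T)$ is left strongly
quasihereditary for some ordering if and only if $T$ is standard.
\end{corollary}

\begin{proof}
We have $\Pi=\Lambda_w$ for the longest element $w$ of the Weyl group
\cite[Section III.3]{BIRS}. By \eqref{pres}, the module $\Delta_j$ has
projective dimension at most one if and only if $\Hom(\Cok g_j,T)=0$. Since
$\Pi$ is selfinjective, $T$ is a cogenerator. So this condition says that $g_j$
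is surjective. Now apply Theorems \ref{main} and \ref{standard}.
\end{proof}

We close the section by comparing the sizes of the classes involved.

\begin{example}
Let $Q$ be an acyclic quiver with vertices $0,1,\ldots,n$ and two arrows
between any two vertices. A word is then reduced if and only if adjacent
letters are distinct, and reduced expressions are unique. So
\[w=s_1\cdots s_n\,s_0\,s_1\cdots s_n\]
has exactly one standard object. Every subword containing $s_0$ is reduced.
Remove one of the two letters $s_1$, then one of the two letters $s_2$, and so
on up to $s_n$, and complete the result to a maximal chain in any way. This
gives $2^n$ chains.

Suppose that two of them, $\mathbf c$ and $\mathbf c'$, first differ at step
$i$, and put $v=v_{i-1}$. By \eqref{layer}, the modules $L$ and $L'$ attached
to the first and second letter $s_i$ of $v$ fit into an exact sequence
$0\to L'\to\Lambda_ve_i\to L\to0$. It does not split, since its middle term is
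indecomposable. By Proposition \ref{reduction} we get
$\Ext^1(T_i(\mathbf c),T_i(\mathbf c'))\ne0$, so
$T(\mathbf c)\not\simeq T(\mathbf c')$. Thus at least $2^n$ cluster tilting
objects have quasihereditary endomorphism algebra.

On the other hand, for $w=s_0s_1s_0s_1$ the category $\underline{\C}_w$ is the
cluster category of the Kronecker quiver \cite[Section III.3]{BIRS}. It has
infinitely many basic cluster tilting objects. By Corollary \ref{finite}, only
finitely many of them give quasihereditary $2$-Auslander algebras.
\end{example}

\section{Subfactor categories associated with the Bruhat order}\label{s3}

In this section we compare $\C_v$ with $\C_w$ for an arbitrary pair $v\le w$.
When $w=uv$ is reduced, a triangle equivalence of the following kind is given
in \cite[Theorem 3.5]{IR}, by means of a different functor. We then study the
effect of $F$ on rigid objects outside $R^\perp$, as preparation for the next
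section.

\begin{theorem}\label{subfactor}
Let $v\le w$ in the Bruhat order. There are a rigid object $V\in\C_w$ with
$|V|=\ell(w)-\ell(v)$ and an exact functor $\Phi:V^\perp\to\C_v$ which induces
an equivalence $V^\perp/[V]\simeq\C_v$. It also induces a triangle equivalence
between the subfactor of $\underline{\C}_w$ defined by $V$ and
$\underline{\C}_v$.
\end{theorem}

\begin{proof}
We construct $V$ and $\Phi$, with $\Phi\Lambda_w=\Lambda_v$, by induction on
$\ell(w)-\ell(v)$. For $v=w$ take $V=0$. Otherwise choose $v\le w'\lessdot w$,
let $V'$ and $\Phi'$ belong to the pair $v\le w'$, and put $R=R(w',w)$ and
$V=R\oplus GV'$. By Proposition \ref{reduction}, the object $V$ is rigid,
$|V|=|V'|+1$, and
\[V^\perp=\{X\in R^\perp\mid FX\in V'^\perp\}.\]
Hence $\Phi=\Phi'F$ is exact, full and dense, with $\Phi V=0$ and
$\Phi\Lambda_w=\Lambda_v$. If $\Phi f=0$, then $Ff$ factors through $\add FV$.
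Since $F$ is full, there is $f'\in[V]$ with $F(f-f')=0$. Then $f-f'\in[R]$, so
$f\in[V]$. This gives the first equivalence.

The same argument shows that $\Phi f\in[\Lambda_v]$ if and only if
$f\in[V\oplus\Lambda_w]$. So $\Phi$ induces an equivalence of stable
categories. By (C3), $\Phi$ is an exact functor between Frobenius categories
which preserves projective objects. The induced functor is therefore a triangle
functor \cite[Section I.2]{H}.
\end{proof}

\begin{lemma}\label{count}
Let $v\lessdot w$, and let $X\in\C_w$ be rigid with $\Lambda_w\in\add X$. Then
$|FX|\ge|X|-1$.
\end{lemma}

\begin{proof}
Let $R=R(v,w)$. The universal extension $GX$ is in $\C_w$ by (P3), and hence in
$R^\perp$. Since $R$ is rigid, every map $R\to X$ lifts to $GX$. So $\tr GX$ is
the preimage of $\tr X$, and $FGX\simeq FX$. By Proposition \ref{reduction},
the object $Y=R\oplus GX$ is rigid and $|Y|=|FX|+1$.

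Complete $Y$ to a cluster tilting object. The sequences \eqref{univ} show that
the index of each indecomposable summand of $X$ lies in the span of the classes
of the nonprojective indecomposable summands of $Y$. By (C4), $X$ has at most
as many nonisomorphic nonprojective indecomposable summands as $Y$. Both
$\add X$ and $\add Y$ contain $\Lambda_w=G\Lambda_w$. Thus $|X|\le|Y|$.
\end{proof}

\section{Application to the cluster tilting graph}\label{s4}

In this section we locate the objects $T(\mathbf c)$ in $\Gr_w$. Our aim is the
following extension of Theorem \ref{IRthm}(b).

\begin{theorem}\label{component}
Let $T$ be a basic cluster tilting object of $\C_w$ such that $\End(T)$ is
quasihereditary. Then $\tOm_w^iT$ lies in the standard component for every
$i\in\mathbb Z$.
\end{theorem}

For $v\lessdot w$ and $R=R(v,w)$, define $\iota:\Gr_v\to\Gr_w$ by
$\iota(Z)=R\oplus GZ$. By Proposition \ref{reduction} and (C1), this is an
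isomorphism onto the full subgraph of objects having $R$ as a summand. The
point is to show that $\iota$ respects the standard components, and for this we
first deal with prefixes.

\begin{lemma}\label{prefix}
Let $\mathbf w=\mathbf u\mathbf b$ be a reduced expression, and let
$j=\ell(u)$. Then
$\tOm_uM_{\mathbf u}\oplus M_{j+1}\oplus\cdots\oplus M_\ell$ lies in the
standard component of $\Gr_w$.
\end{lemma}

\begin{proof}
For $r>j$ the module $M_r$ is projective in $\C_{u_r}\supset\C_u$, so
$\Ext^1(M_r,\C_u)=0$. It is not in $\C_u$, since otherwise
$M_{\mathbf u}\oplus M_r$ would contradict (C1). Hence, by (C1), adding
$M_{j+1}\oplus\cdots\oplus M_\ell$ embeds $\Gr_u$ in $\Gr_w$. This embedding
takes $M_{\mathbf u}$ to $M_{\mathbf w}$. Now apply Theorem \ref{IRthm}(b) to
$\mathbf u$.
\end{proof}

\begin{lemma}\label{iota}
For $v\lessdot w$, the map $\iota$ sends the standard component of $\Gr_v$ into
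the standard component of $\Gr_w$.
\end{lemma}

\begin{proof}
Choose reduced expressions $\mathbf w=\mathbf a s\mathbf b$ and
$\mathbf v=\mathbf a\mathbf b$, and put $\mathbf u=\mathbf as$. Let $B$ and
$B'$ be the sums of the last $\ell(b)$ summands of $M_{\mathbf w}$ and
$M_{\mathbf v}$, respectively. By Lemma \ref{prefix}, the objects
\[T=\tOm_uM_{\mathbf u}\oplus B\quad\text{and}\quad
T'=\tOm_aM_{\mathbf a}\oplus B'\]
lie in the standard components of $\Gr_w$ and $\Gr_v$. It suffices to show that
$T\simeq\iota(T')$.

The category $\add M_{\mathbf u}$ is generated by the modules $\Lambda_x$,
where $x$ runs through the initial subwords of $\mathbf u$. So
$\add\tOm_uM_{\mathbf u}$ is generated by the modules $I_x/I_u$, where $x$ runs
through the initial subwords of $\mathbf a$, including the empty one. Likewise
$\add\tOm_aM_{\mathbf a}$ is generated by the modules $I_x/I_a$. Taking $x=a$,
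we see that $R=I_a/I_u$ is a summand of $T$.

Since $R=R(a,u)$, we have $\tr\Lambda_u=I_a/I_u$. The submodule $I_x/I_u$ of
$\Lambda_u$ contains $I_a/I_u$, and hence $F(I_x/I_u)=I_x/I_a$. Moreover
$FB=B'$ by \eqref{Fproj}. Thus $\add FT=\add T'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{component}]
By Theorem \ref{main} we have $T\simeq T(\mathbf c)$ for some $\mathbf c$. This
object is obtained from the unique vertex of $\Gr_1$ by applying the maps
$\iota$ along $\mathbf c$. So it lies in the standard component by Lemma
\ref{iota}. The automorphism $\tOm_w$ preserves this component by Theorem
\ref{IRthm}(b).
\end{proof}

Finally we compare the graphs as a whole.

\begin{corollary}
If $v\le w$, there is an isometric embedding $\Gr_v\to\Gr_w$ under which the
preimage of the standard component is the standard component. In particular,
$\Gr_v$ is connected whenever $\Gr_w$ is connected.
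\end{corollary}

\begin{proof}
We may assume that $v\lessdot w$. For a vertex $T$ of $\Gr_w$, let $\rho(T)$ be
the basic module with $\add\rho(T)=\add FT$. It is cluster tilting in $\C_v$ by
Proposition \ref{reduction}(c), Lemma \ref{count} and (C1). Adjacent vertices
of $\Gr_w$ have a common summand $X$ with $\Lambda_w\in\add X$ and
$|X|=\ell(w)-1$. Since $|FX|\ge\ell(v)-1$, their images under $\rho$ are equal
or adjacent. As $\rho\iota$ is the identity, $\iota$ preserves distances,
including infinite ones. The statement about standard components now follows
from Lemma \ref{iota}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIRT}
C.~Amiot, O.~Iyama, I.~Reiten and G.~Todorov, \emph{Preprojective algebras and
$c$-sortable words}, Proc. Lond. Math. Soc. \textbf{104} (2012), 513--539.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate
Texts in Mathematics 231, Springer, 2005.

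\bibitem{BIRS}
A.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for
$2$-Calabi-Yau categories and unipotent groups}, Compos. Math. \textbf{145}
(2009), 1035--1079.

\bibitem{BMRRT}
A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory
and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem{C}
P.~Cao, \emph{$\mathcal G$-systems}, arXiv:1902.09218.

\bibitem{CWZ}
P.~Cao, Y.~Wang and H.~Zhang, \emph{Relative left Bongartz completions and
their compatibility with mutations}, arXiv:2209.01043.

\bibitem{DK}
R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in
$2$-Calabi-Yau categories}, Int. Math. Res. Not. (2008), Art. ID rnn029.

\bibitem{DR}
V.~Dlab and C.~M.~Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math.
\textbf{33} (1989), 280--291.

\bibitem{E}
H.~Enomoto, \emph{Bruhat inversions in Weyl groups and torsion-free classes
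over preprojective algebras}, arXiv:2002.09205.

\bibitem{FG}
C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for hereditary categories},
arXiv:1811.04735.

\bibitem{GSW}
H.~Gao, L.~Shen and D.~Weng, \emph{Augmentations, fillings, and clusters},
Geom. Funct. Anal. \textbf{34} (2024).

\bibitem{GLS}
C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Kac-Moody groups and cluster
algebras}, Adv. Math. \textbf{228} (2011), 329--433.

\bibitem{H}
D.~Happel, \emph{Triangulated categories in the representation theory of finite
dimensional algebras}, London Math. Soc. Lecture Note Series 119, Cambridge
University Press, 1988.

\bibitem{I}
O.~Iyama, \emph{Auslander correspondence}, Adv. Math. \textbf{210} (2007),
51--82.

\bibitem{IR}
O.~Iyama and I.~Reiten, \emph{$2$-Auslander algebras associated with reduced
words in Coxeter groups}, arXiv:1002.3247.

\bibitem{IY}
O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid
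Cohen-Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{M}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector
bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987,
341--413.

\bibitem{R1}
C.~M.~Ringel, \emph{The category of modules with good filtrations over a
quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208}
(1991), 209--223.

\bibitem{R2}
C.~M.~Ringel, \emph{Iyama's finiteness theorem via strongly quasi-hereditary
algebras}, J. Pure Appl. Algebra \textbf{214} (2010), 1687--1692.

\end{thebibliography}
\end{document}
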